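\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{result}{Result}

\begin{document}
\title{A Study on Cryogenic MOSFET Switching:\\ Band Tails, Hopping Currents\\ and the Limits of Subthreshold Swing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Control electronics for quantum computers need MOSFETs that switch steeply at a few kelvin. Their subthreshold swing is usually said to be limited to $m(W_t/q)\ln10$ by hopping in a band tail of width $W_t$. This paper derives the swing directly from the Miller--Abrahams hopping network. For an exponential tail, the accepted value turns out to be an \emph{upper} limit, up to an exponentially small band-edge term. We prove an explicit lower limit that holds at every gate voltage and channel length. At low temperature and low current it tends to $3m(W_t/q)\ln10/\ln(I_0/I_D)$, where $I_0$ is the hopping prefactor, and long channels attain it. The crossover to the Boltzmann limit is determined within a factor of two. Finally, we extend the upper limit, and the lower limit with 2 in place of 3, to the exact many-electron dynamics with Pauli blocking.
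\end{abstract}

\section{Introduction}
Large quantum processors are expected to rely on CMOS circuits placed inside the refrigerator, where cooling power is scarce. The supply voltage of these circuits is tied to the subthreshold swing, $SS=\partial V_G/\partial\log_{10}I_D$. The Boltzmann value $m(k_BT/q)\ln10$, with $m$ the slope factor, is about 1\,mV/decade at 4.2\,K. Measured swings typically level off some ten times higher.

Bohuslavskyi \emph{et al.}~\cite{bohus} traced this plateau to an exponential band tail of width $W_t$, and Beckers \emph{et al.}~\cite{limit} derived its value analytically:
\begin{equation}\label{eq:old}
SS_0=m\,(W_t/q)\ln10 .
\end{equation}
The review by Jazaeri \emph{et al.}~\cite{review} presents (\ref{eq:old}) as the deep-cryogenic limit and ascribes it to hopping through localized states. Refined models followed~\cite{ghibaudo,closed}. After steeper swings were measured below 1\,K~\cite{oka,yurt}, Beckers introduced a mobility edge in the tail and obtained two lower plateaus~\cite{subk}. In these models, each state either carries its own share of current or acts as a trap. Hopping is different, since a localized state conducts only together with its neighbors. The difference matters in practice. Yoshinaga \emph{et al.} recently measured two-dimensional variable-range hopping in the subthreshold region of a bulk MOSFET, with a density of states that grows exponentially with $V_G$~\cite{yoshinaga}.

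The theory of hopping rests on the network of Miller and Abrahams~\cite{ma}, on Mott's law~\cite{mott}, and on percolation and scaling arguments~\cite{ahl,se}, which Faggionato has put on a rigorous footing~\cite{fagg}. Gr\"unewald and Thomas~\cite{gt} and Vissenberg and Matters~\cite{vm} treated exponential tails at higher temperatures. These works give the leading exponent of the conductivity. Formally differentiating Mott's exponent suggests the plateau found below, and doing the same with \cite{gt,vm} gives the Boltzmann value. However, an asymptotic formula for $\ln I_D$ does not control its slope at a given bias. Nor does it bound the swing for other tail shapes or for short channels. To our knowledge, no such bound beyond the thermal one has been available.

In this paper, we first summarize what replaces (\ref{eq:old}). We then define the hopping network, derive exact sum rules for its slope, and use them to prove the limits of the swing. Finally, we discuss the consequences for cryogenic MOSFET modeling.

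\section{When (not) to Apply the Band-Tail Limit}
Equation (\ref{eq:old}) is correct for a tail of mobile states with constant mobility. It should not be applied to a hopping current. Write that current as $I_D=I_0e^{-\xi}$, where $I_0=G_0V_{DS}Z/L$, $G_0$ is the conductance prefactor of one hop, and $Z/L$ is the aspect ratio. Define
\begin{equation}
\theta=\frac{\xi k_BT}{W_t},\qquad
W_h=\frac{2W_t}{\xi}+\frac{k_BT}{e^{\theta}-1}.
\end{equation}
We will show that, up to factors that tend to one as $\xi\to\infty$,
\begin{equation}\label{eq:main}
\max\{k_BT,\,W_h\}\le\frac{q\,SS}{m\ln10}\le k_BT+W_h .
\end{equation}
The left side holds for short and long channels, and for any density of states that is nowhere steeper than the exponential tail. The right side holds for long channels with an exponential tail. The precise conditions are given in Sec.\,\ref{sec:limits}. The two sides differ by at most a factor of two. For $\theta\gg1$ they meet at the Boltzmann value, and for $\theta\ll1$ they meet at
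\begin{equation}\label{eq:new}
SS=\frac{3}{\ln(I_0/I_D)}\;m\,\frac{W_t}{q}\ln10 .
\end{equation}

\section{Hopping Network and Sum Rules}
\subsection{The Network}
The localized states form a Poisson process in the channel plane, with density $g(E)>0$ per unit area and energy. We assume that $g$ is continuous and piecewise smooth, with
\begin{equation}\label{eq:dos}
g\le g_c,\qquad |g'/g|\le 1/W_t .
\end{equation}
The main example is $g=g_c\min\{1,e^{(E-E_c)/W_t}\}$ with $E_F<E_c$, which we call the `standard tail'. The gate shifts the Fermi level $E_F$ relative to all states, and $m=q\,\partial V_G/\partial E_F$. The localization radius $a$ and $G_0$ do not depend on $V_G$. The drain bias is in the linear-response range.

We measure lengths in units of $a/2$, conductances in units of $G_0$, and energies by $x=(E-E_F)/k_BT$. The density becomes $\rho(x)=a^2k_BTg/4$, and it is at most $\rho_c=a^2k_BTg_c/4$. We set $t=k_BT/W_t$, so that $|\rho'/\rho|\le t$, and $x_c=(E_c-E_F)/k_BT$.

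Two states $i,j$ at distance $r$ are joined by a bond $b$ of conductance~\cite{ahl}
\begin{equation}
c_b=e^{-\xi_b},\qquad \xi_b=r+\varepsilon ,
\end{equation}
where $\varepsilon=(|x_i|+|x_j|+|x_i-x_j|)/2$. Equivalently, $\varepsilon=u+v$ with $u=\max(x_i,x_j,0)$ and $v=\max(-x_i,-x_j,0)$.

The device occupies a strip of width $Z$. As in~\cite{fagg}, the states to the left of position $0$ form the source, at potential $\varphi=1$, and those to the right of $L$ form the drain, at $\varphi=0$. Bonds inside one contact are discarded. The conductance is
\begin{equation}\label{eq:dir}
G_Z=\min_\varphi\sum_b c_b(\Delta_b\varphi)^2=\sum_bP_b ,
\end{equation}
where $P_b$ is the power dissipated in $b$. The minimizer satisfies $0\le\varphi\le1$, so $P_b\le c_b$.

Cutting the strip lengthwise only removes bonds. Hence $\E G_Z$ is superadditive in $Z$, and a wide transistor has the conductance per unit width
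\begin{equation}\label{eq:gamma}
\Gamma=\lim_{Z\to\infty}\E G_Z/Z=\sup_Z\E G_Z/Z .
\end{equation}
The exponent $\xi$ and the normalized slope $S$ are
\begin{equation}
\xi=-\ln(L\Gamma),\qquad S=W_t\,\frac{\partial\ln\Gamma}{\partial E_F}.
\end{equation}
Thus $SS=SS_0/S$, and (\ref{eq:old}) corresponds to $S=1$.

\subsection{Where Is the Power Dissipated?}
For a function $A_b$ of the bond vector and the two energies, let
\begin{equation}
\av{A}=\lim_{Z\to\infty}\E\Big[\sum_bP_bA_b\Big]\Big/\E G_Z .
\end{equation}
Since $P_b\le c_b$, these averages have uniformly bounded densities with respect to one finite measure. The limit therefore exists along a subsequence of widths, for all integrable $A$ at once. We fix such a subsequence.

Let $Q_s$ be the mean of $\sum_bc_b^s$ per unit width. The set $\varepsilon\le y$ has area $3y^2$ in the $(x_i,x_j)$ plane, so $\iint e^{-s\varepsilon}dx_i\,dx_j=6/s^2$. A bond with components $r_\parallel$ along the channel and $r_\perp$ across it is retained over a range of positions of length $L+|r_\parallel|$. Therefore
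\begin{equation}\label{eq:Q}
Q_s\le\frac{3\rho_c^2}{s^2}\Big(\frac{2\pi L}{s^2}+\frac{8}{s^3}\Big).
\end{equation}
Let $\Lambda$ be the smallest number with $\Lambda\ge\max(4,\xi)$ and
\begin{equation}\label{eq:Lambda}
\Lambda\ge\xi+\ln\!\big[52\,\rho_c^2\Lambda^4L(L+2\Lambda)\big],
\end{equation}
and let $\gamma=1-1/\Lambda$. From $P_b\le c_b$, (\ref{eq:Q}) and $6\pi e<52$, we obtain
\begin{equation}\label{eq:tail}
\av{e^{\gamma\xi_b}}\le Q_{1/\Lambda}/\Gamma\le e^{\gamma\Lambda}.
\end{equation}
Bonds much weaker than $e^{-\Lambda}$ thus dissipate almost nothing. Note that $\Lambda/\xi\to1$ in the `low-current limit'
\begin{equation}\label{eq:low}
\xi\to\infty,\qquad \rho_c\le1,\qquad \ln L=o(\xi).
\end{equation}

\subsection{Two Rules for Perturbing the Network}
\emph{Rule 1.} Adding states raises $G_Z$ by an amount between zero and the total conductance of the new bonds. Shortening the channel does not lower $G_Z$.

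Indeed, new states add nonnegative terms to (\ref{eq:dir}). Extending the old minimizer to them, with values in $[0,1]$, costs at most $c_b$ per new bond. Shortening the channel restricts the admissible $\varphi$. Comparing two bounded densities with their minimum now gives
\begin{equation}\label{eq:lip}
|\Gamma[\tilde\rho]-\Gamma[\rho]|\le C\!\int|\tilde\rho-\rho|\,(2+|x|)e^{-|x|}dx ,
\end{equation}
where $C$ depends only on $L$ and the bound on the densities. Likewise, deleting the states between two nearby drain positions shows that $\Gamma$ is continuous in $L$.

\emph{Rule 2.} A small change of the bond exponents gives
\begin{equation}\label{eq:first}
\delta\ln\Gamma=-\av{\delta\xi_b}.
\end{equation}

For a finite network this is Cohn's theorem~\cite{cohn}. We need it uniformly in $Z$. Let $G'$ be the conductance after $c_b\to c_be^{h_b}$. Then
\begin{equation}
2G_Z-\sum_bP_be^{-h_b}\le G'\le\sum_bP_be^{h_b}.
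\end{equation}
The right side uses $\varphi$ as a trial potential. For the left side, every admissible $\psi$ satisfies $\sum c_b\Delta_b\varphi\,\Delta_b\psi=G_Z$, and $e^{h}(\Delta\psi)^2\ge2\Delta\varphi\Delta\psi-e^{-h}(\Delta\varphi)^2$. It follows that $|G'-G_Z-\sum P_bh_b|\le\frac12\sum c_bh_b^2e^{|h_b|}$. All perturbations below have $|h_b|\le C|\delta|(1+\xi_b)$. The mean remainder is then $O(Z\delta^2)$, and (\ref{eq:first}) follows by dominated convergence.

\subsection{Sum Rules}
We now compute the same slope in three ways.

\subsubsection{Charge Sum Rule}
Moving every energy from $x$ to $x+\delta\,w(x)$ changes $\varepsilon$ at the rate
\begin{equation}
D_w=w(u)\mathbf 1_{u>0}-w(-v)\mathbf 1_{v>0}.
\end{equation}
Raising $E_F$ lowers all $x$ equally, so Rule 2 gives
\begin{equation}\label{eq:charge}
tS=\av{D_1}\le1 .
\end{equation}
This is the familiar Boltzmann limit.

\subsubsection{Energy Sum Rule}
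Let $t<1$, and move the energies with the velocity $w=\rho(0)/\rho(x)$. The flux $\rho w$ is constant, so the density is unchanged and we expect $\av{D_w}=0$. To prove this, multiply $w$ by a smooth cutoff $\chi$ that falls from 1 at $|x|=X$ to 0 at $|x|=X+1$. The flow then changes the density by $-\delta\rho(0)\chi'+o(\delta)$ in $L^1$. By (\ref{eq:lip}) and (\ref{eq:first}), $\av{D_{\chi w}}=O(Xe^{-X})$. Since $|D_{\chi w}|\le2e^{t\varepsilon}$ is integrable, we may let $X\to\infty$.

Subtract $\av{D_w}=0$ from (\ref{eq:charge}) and put $J=(1-w)/t$. By (\ref{eq:dos}), $|J(x)|\le(e^{t|x|}-1)/t$. Hence
\begin{equation}\label{eq:energy}
S=\av{J(u)-J(-v)}\le\av{e^{t\varepsilon}-1}/t .
\end{equation}

\subsubsection{Density Sum Rule}
Let $N$ be the derivative of $\ln\Gamma[\lambda\rho]$ with respect to $\lambda$ at $\lambda=1$. Stretching the strip across its width by $\lambda$ turns the density $\lambda\rho$ into $\rho$. It also multiplies $Z$ by $\lambda$ and replaces $r$ in $\xi_b$ by $(r_\parallel^2+r_\perp^2/\lambda^2)^{1/2}$. By Rule 2,
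\begin{equation}\label{eq:N}
N=1+\av{r_\perp^2/r}.
\end{equation}
Stretching both directions gives $\Gamma[\lambda^2\rho](L)=\lambda\Gamma_\lambda(\lambda L)$, where $\Gamma_\lambda$ has density $\rho$ and $r$ replaced by $r/\lambda$. For $\lambda>1$, Rule 1 gives $\Gamma_\lambda(\lambda L)\le\Gamma_\lambda(L)$. Letting $\lambda\downarrow1$,
\begin{equation}\label{eq:length}
2N\le1+\av{r}.
\end{equation}

Raising $E_F$ by $\delta k_BT$ replaces $\rho(x)$ by $\rho(x+\delta)\le e^{t\delta}\rho(x)$. By Rule 1,
\begin{equation}\label{eq:SN}
S\le N .
\end{equation}
For the standard tail, these two densities agree below $x_c-\delta$ and differ by at most $(e^{t\delta}-1)\rho$ above. A bond with an end above $x_c$ has $c_b\le e^{-\gamma x_c}c_b^{1/\Lambda}$. By Rule 1, the two values of $\Gamma$ differ by at most $2t\delta\,e^{-\gamma x_c}Q_{1/\Lambda}+o(\delta)$. With (\ref{eq:tail}), this gives
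\begin{equation}\label{eq:eta}
S\ge N-\eta,\qquad \eta=2e^{-\gamma(x_c-\Lambda)} .
\end{equation}

\section{\label{sec:limits}Swing Limits at Cryogenic Temperatures}
\subsection{The Upper Limit}
\begin{result}\label{r:up}
For the standard tail, at every channel length and temperature, $S\ge1+\av{r_\perp^2/r}-\eta$. In particular, $SS\le SS_0/(1-\eta)$ whenever $\eta<1$.
\end{result}

This follows from (\ref{eq:N}) and (\ref{eq:eta}). The term $\eta$ decays exponentially once $E_c-E_F$ exceeds $\Lambda k_BT$. The leading 1 counts the additional parallel paths opened by the gate, and by itself gives (\ref{eq:old}). The second term arises because the hops also become shorter.

\subsection{The Lower Limit}
Let $\kappa(\theta)=\theta/(e^\theta-1)$, so that $W_h=(2+\kappa(\theta))W_t/\xi$.

\begin{result}\label{r:low}
For every density of states obeying (\ref{eq:dos}), every channel length and every Fermi level, $S\le1/t$. If $t\le1/4$, then also
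\begin{equation}\label{eq:lower}
S\le\frac{(1+2t)\Lambda+3}{2+\kappa(t\Lambda)} .
\end{equation}
\end{result}

\begin{IEEEproof}
The first bound is (\ref{eq:charge}). Write $\kappa=\kappa(t\Lambda)$. Combining (\ref{eq:energy}), (\ref{eq:length}) and (\ref{eq:SN}),
\[
(2+\kappa)S\le1+\av{r+\kappa(e^{t\varepsilon}-1)/t}.
\]
At fixed $\xi_b=r+\varepsilon$, the averaged quantity is convex in $\varepsilon\in[0,\xi_b]$. It is therefore at most
\[
M(\xi_b)=\max\Big\{\xi_b,\;\Lambda\,\frac{e^{t\xi_b}-1}{e^{t\Lambda}-1}\Big\}.
\]
Both entries increase with $\xi_b$ and equal $\Lambda$ at $\xi_b=\Lambda$. Beyond that point, their logarithmic derivatives are at most $\alpha=t+1/\Lambda$, and $\alpha\le1/2<\gamma$. For $y\ge0$, concavity of $z\mapsto z^{\alpha/\gamma}$ gives $e^{\alpha y}\le1+(\alpha/\gamma)e^{\gamma y}$. Thus, for every bond,
\[
M(\xi_b)\le\Lambda+\gamma^{-1}(1+t\Lambda)\,e^{\gamma(\xi_b-\Lambda)} .
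\]
By (\ref{eq:tail}), $\av{M}\le\Lambda+2(1+t\Lambda)$, which proves (\ref{eq:lower}).
\end{IEEEproof}

In the limit (\ref{eq:low}), this gives the left side of (\ref{eq:main}). For $\theta\le3$ we have $t\to0$ and use (\ref{eq:lower}), while for $\theta>3$ the term $k_BT$ is the larger one.

\subsection{Long Channels}
Long channels attain the lower limit at low temperature. To say what `long' means, define for $K>1$
\begin{equation}
\beta_K=\sup_{L/K\le\ell\le KL,\ \ell\ne L}
\frac{|\ln\Gamma(\ell)-\ln\Gamma(L)|}{|\ln\ell-\ln L|}.
\end{equation}
Ohm's law, $\Gamma\propto1/L$, means $\beta_K=1$. We only need $\beta_K=o(\xi)$, which is proved for most lengths in Sec.\,\ref{sec:ohm}.

\begin{result}\label{r:long}
Take the standard tail in the limit (\ref{eq:low}). Suppose that $\theta$ stays bounded, $x_c\ge2\xi$, $L/\xi\to\infty$, and $\beta_K=o(\xi)$ for each fixed $K$. Then
\begin{equation}\label{eq:two}
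2+\kappa(\theta)-o(1)\le\xi/S\le2+\kappa(\theta)+\theta+o(1).
\end{equation}
In particular, $\xi/S\to3$ if $\theta\to0$.
\end{result}

\begin{IEEEproof}
Fix $0<\delta<1/4$. Call a bond `open' if $\xi_b\le y=(1-\delta)\xi$, and `strong' if $\xi_b\le(1-4\delta)\xi$. Open bonds are shorter than $\xi$. Steps 1 to 3 show that strong bonds dissipate a vanishing share of the power.

\emph{Step 1: open paths rarely cross a slab.} Fix an integer $K$ with $\delta(K-2)>18$. Consider a device of length $\ell=L/K$ and width $5L$. By (\ref{eq:gamma}), its mean conductance is at most $5LK^{\beta_K}\Gamma=e^{-\xi+o(\xi)}$. By (\ref{eq:Q}) with $s=1/\xi$, its mean number of open bonds is at most $e^{o(\xi)}$. Suppose an open path joins its contacts. Then either there are more than $e^{\delta\xi/2}$ open bonds, or the conductance is at least $e^{-\xi+\delta\xi/2}$. By Markov's inequality, such a path has probability $p\le e^{-\delta\xi/2+o(\xi)}$.

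\emph{Step 2: open clusters are small.} Cover the channel of the wide device with squares $B$ of side $L$. Let $B^*$ be the concentric square of side $5L$, with the Poisson process extended to the whole plane. Call $B$ `bad' if $B^*$ contains an open path that extends over a distance $L$ along either axis.

Cut $B^*$ into $5K$ slabs of thickness $\ell$ perpendicular to that axis. The path crosses at least $K-2$ consecutive slabs. Crossing a slab depends only on the states within $\xi<\ell$ of it, so every third slab is independent. Hence $B$ is bad with probability at most $10Kp^{(K-2)/3}$, which is below $e^{-3\xi}$ for large $\xi$.

\emph{Step 3: strong bonds carry small currents.} Let $Y$ be the sum of $c_b^{1/\xi}$ over all pairs of states with an end in $B^*$. Then $Y\le H^2$, where
\[
H=\sum_k\exp\!\big[-\big(|x_k|/2+\mathrm{dist}(k,B^*)\big)/\xi\big].
\]
This is a Poisson sum of terms below one, so each of its cumulants is at most $\E H=O(\xi L^2)$. Every fixed moment of $Y$ is thus at most $e^{o(\xi)}$.

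Every strong bond of the device has an end in some square $B$, and at most $eY$ of them touch a given square. Let $\{i,j\}$ be one, with $\varphi_i>\varphi_j$, and suppose $B$ is not bad. Its open cluster $\mathcal C$ in the device lies in $B^*$ and misses one contact. By symmetry, let that be the drain.

The set $\mathcal C'=\{k\in\mathcal C:\varphi_k\le\varphi_j\}$ then contains no contact state, so the net current into it is zero. All currents from $\mathcal C\setminus\mathcal C'$ flow into $\mathcal C'$. They can leave only through bonds that are not open, each of which carries at most $c_b\le e^{1-y}c_b^{1/\xi}$. The current in $\{i,j\}$ is therefore at most $e^{1-y}Y$, while its resistance is at most $e^{(1-4\delta)\xi}$. Together, the strong bonds touching $B$ dissipate at most $e^3Y^3e^{-(1+2\delta)\xi}$.

If $B$ is bad, they dissipate at most $Y$. By the Cauchy--Schwarz inequality, this adds at most $e^{-3\xi/2+o(\xi)}$ to the mean. Both contributions are negligible compared with the mean power per square, $L\Gamma=e^{-\xi}$. As $\delta$ is arbitrary,
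\begin{equation}\label{eq:conc}
\av{r}+\av{\varepsilon}\ge\xi-o(\xi).
\end{equation}

\emph{Step 4: reversing the sum rules.} The expansion of $\Gamma_\lambda(\ell)$ in $\lambda-1$ has a remainder that is locally uniform in $\ell$, and $\Gamma_\lambda(\ell)$ is continuous in $\ell$. Its first-order coefficient is thus continuous in $\ell$ as well. We insert this expansion in $\Gamma[\lambda^2\rho](L)=\lambda\Gamma_\lambda(\lambda L)$ and use $\Gamma(\lambda L)\ge\lambda^{-\beta_2}\Gamma(L)$. Letting $\lambda\downarrow1$ gives $2N\ge1+\av{r}-\beta_2$. Since $\eta\to0$ in (\ref{eq:eta}),
\begin{equation}\label{eq:rev1}
\av{r}\le2S+o(\xi).
\end{equation}

For the standard tail, $J(u)-J(-v)\ge0$ on every bond. Put $\theta'=(1+\delta)\theta$. If $\xi_b\le(1+\delta)\xi$, then $u<x_c$, and
\[
J(u)=\frac{1-e^{-tu}}{t}\ge\frac{u}{\kappa(\theta')+\theta'},\qquad -J(-v)\ge v .
\]
By (\ref{eq:tail}), the remaining bonds contribute $o(1)$ to $\av{\varepsilon}$. Since $\kappa(\theta')+\theta'\ge1$, the equality in (\ref{eq:energy}) gives
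\begin{equation}\label{eq:rev2}
\av{\varepsilon}\le\big(\kappa(\theta')+\theta'\big)S+o(1).
\end{equation}
We insert (\ref{eq:rev1}) and (\ref{eq:rev2}) in (\ref{eq:conc}) and let $\delta\to0$. This proves the right side of (\ref{eq:two}). The left side is Result~\ref{r:low}.
\end{IEEEproof}

\subsection{\label{sec:ohm}Which Channels Are Long?}
The conditions of Result~\ref{r:long} can be checked from material parameters. Let $\xi_0=\rho(0)^{-1/3}$, which is Mott's exponent up to a constant.

\begin{result}\label{r:most}
Take the standard tail with $\xi_0\to\infty$, $t\xi_0$ bounded, $x_c/\xi_0\to\infty$ and $\rho_c\le1$. Let $L_1/\xi_0^2\to\infty$ with $\ln L_1=o(\xi_0)$. Then $\xi/\xi_0$ stays between two positive constants for $\xi_0^2\le L\le L_1$. The conditions of Result~\ref{r:long} hold on this range, except on a vanishing fraction of it, measured in $\ln L$.
\end{result}

\begin{IEEEproof}
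We first bound $\xi$ for $\xi_0^2\le L\le L_1^2$ by the usual percolation estimates. Divide the plane into square cells of side $A\xi_0$. Each cell independently contains a state with $0\le x\le A\xi_0$ with probability at least $1-e^{-A^3}$. For a large constant $A$, the Peierls argument gives, with probability at least $1/2$, a chain of such cells joining the contacts within a width $L$. The chain has at most $L^2$ links, each with $\xi_b\le4A\xi_0$. By (\ref{eq:gamma}), $\xi\le4A\xi_0+\ln(2L^2)$.

Conversely, call a bond open if $\xi_b\le y=\alpha_0\xi_0$. For a small constant $\alpha_0<1$, the mean number of open bonds at a state is at most $2\pi y^3\rho(0)e^{ty}\le1/e$. An open path between the contacts needs at least $\xi_0/\alpha_0$ bonds. The mean number of such paths per unit width is therefore $O(e^{-\xi_0/\alpha_0})$. Take the trial potential 1 on the source and on the channel states joined to it by open paths through the channel, and 0 elsewhere. An open bond with a potential drop then ends one of these paths. Hence $\Gamma\le e^{1-y}Q_{1/y}+O(e^{-\xi_0/\alpha_0})$, and $\xi\ge\alpha_0\xi_0-o(\xi_0)$.

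Only the condition on $\beta_K$ remains. The function $z\mapsto-\ln\Gamma(e^z)$ is nondecreasing. It increases by $O(\xi_0)$ over $0\le z\le2\ln L_1$, because $\Gamma(1)=O(1)$ by (\ref{eq:Q}). By the Hardy--Littlewood maximal inequality, the points at which some difference quotient exceeds $\omega\xi_0$ have measure $O(1/\omega)$. Choose $\omega=[\ln(L_1/\xi_0^2)]^{-1/2}$. The exceptional fraction is then $O(\omega)\to0$. Elsewhere, $\beta_K\le\omega\xi_0=o(\xi)$ for each fixed $K$.
\end{IEEEproof}

Cooling at a fixed $E_F<E_c$ meets these material conditions, with $\theta\to0$. The constant 3 in (\ref{eq:new}) is therefore optimal. In such long channels, $SS/m$ is of order $T^{1/3}$ and falls below $SS_0/m$ by an arbitrarily large factor.

\subsection{Pauli Blocking}
The resistor network neglects correlations between occupation numbers. The full hopping dynamics keeps them. There, an electron jumps from $i$ to an empty state $j$ at the rate $e^{-r-\max(x_j-x_i,0)}$, and the contact states act as reservoirs. We define $\Gamma$, $\xi$, $\Lambda$ and $\eta$ from the conductance of this dynamics, and read $S$ as either right Dini derivative.

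\begin{result}
For the full hopping dynamics under (\ref{eq:dos}), $S\le(1+\Lambda)/2$ at every temperature and channel length. For the standard tail, also $S\ge1-\eta$.
\end{result}

\begin{IEEEproof}
First keep only the states with $|x|\le X$. With Fermi functions $f_i$ and $x_i<x_j$, the equilibrium flux over a bond is $\tilde c_b=e^{-r}f_j(1-f_i)\le c_b$. The Green--Kubo formula in variational form (cf.~\cite{spohn}) reads
\begin{equation}\label{eq:many}
G_Z=\min_F\sum_{b=\{i,j\}}\tilde c_b\,\overline{[F(n+i)-F(n+j)]^2}.
\end{equation}
The bar averages over the equilibrium occupations $n$ of the other channel states. The configuration $n+i$ has one more electron, at $i$. If $i$ is in the source, $F(n+i)$ means $F(n)+1$. If $i$ is in the drain, it means $F(n)$.

The stationarity condition of (\ref{eq:many}) is solved by the expected net number of electrons eventually delivered to the source, starting from $n$. Run two copies that differ by one electron with the same random clocks~\cite{liggett}. They differ by exactly one electron until the difference is removed at a contact. Thus $F(n+i)-F(n)$ is the probability that this contact is the source. Each bracket in (\ref{eq:many}) then lies in $[-1,1]$, and the terms of the sum again satisfy $P_b\le c_b$.

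Rule 1 carries over. For its upper bound, use the old minimizer. For its lower bound, drop the new bonds and average $F$ over the new occupations. The same averaging gives superadditivity in $Z$. Moving a state into the drain restricts $F$ to be independent of its occupation. Rule 2 only used the quadratic minimum principle and $P_b\le c_b$. All these estimates are uniform in $X$, so we may let $X\to\infty$.

Equations (\ref{eq:tail}) and (\ref{eq:N})--(\ref{eq:eta}) used nothing else, and remain valid. Jensen's inequality in (\ref{eq:tail}) gives $\av{r}\le\Lambda$, and both claims follow.
\end{IEEEproof}

\section{Consequences for Cryogenic MOSFET Modeling}
The swing is usually extracted at a fixed current. If $G_0$ varies slowly with $T$, this nearly fixes $\xi$, and (\ref{eq:new}) is a plateau in $SS/m$. It sets in near $k_BT=3W_t/\xi$. Its height and its onset are both those of (\ref{eq:old}) with $W_t$ replaced by $3W_t/\xi$. A single $SS(T)$ curve is therefore a poor way to tell a hopping tail from a mobile one. Fitting (\ref{eq:old}) to a hopping current, with the correct $m$, underestimates $W_t$ by the factor $\xi/3$.

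The dependence on current does separate the two cases. On the hopping plateau, $m\ln10/(q\,SS)$ is linear in $\ln I_D$ with slope $-1/(3W_t)$, whereas (\ref{eq:old}) makes it constant. A second test needs no value of $\xi$. Define the activation energy $E_a=k_BT^2\,\partial\ln\Gamma/\partial T$ at fixed $E_F$. Rule 2 gives $E_a=k_BT\av{\varepsilon}$. In the setting of Result~\ref{r:long} with $\theta\to0$, equations (\ref{eq:tail}), (\ref{eq:energy}) and (\ref{eq:rev2}) give $S/\av{\varepsilon}\to1$, so
\begin{equation}
SS\cdot E_a\simeq SS_0\cdot k_BT .
\end{equation}

Note that $m$ includes the capacitance of the tail states, about $q^2g(E_F)$. At fixed $\xi$, the Fermi level climbs roughly as $W_t\ln(1/T)$ on cooling. This raises $m$, and the plateau ends when $E_F$ approaches the band edge.

As a final note, (\ref{eq:main}) and (\ref{eq:new}) are asymptotic in $\xi$. The bound (\ref{eq:lower}) needs no limit, but at measurable currents the logarithm in (\ref{eq:Lambda}) can exceed $\xi$, which makes it conservative. We have not compared the results with measured data. Effects outside our model are: Coulomb interaction between sites, an energy-dependent localization radius, high drain fields, narrow-channel fluctuations, and parallel currents through the band or by source-to-drain tunneling~\cite{han}.

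\section{Conclusion}
We derived the subthreshold swing of a band-tail hopping current from the hopping network itself. The value $m(W_t/q)\ln10$ bounds this swing from above, up to a small band-edge term. The sharp low-temperature lower limit is smaller by the factor $3/\ln(I_0/I_D)$, and long channels attain it. Whether the constant 3 also holds with exact Pauli correlations, for which we proved 2, remains open.

\end{document}
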